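\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\w}[1]{\langle {#1} \rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\vH}{{\mathcal H}}
\newcommand{\vL}{{\mathcal L}}
\newcommand{\gm}{{\mathfrak m}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The Kramers-Fokker-Planck equation]{An energy method for the
Kramers-Fokker-Planck equation with decaying potentials on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Novak and Wang which expresses the large time behavior of the one-dimensional Kramers-Fokker-Planck semigroup through the Maxwellian. One elementary energy estimate replaces all the spectral analysis. The proof works for every positive power decay rate of the potential.
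\end{abstract}

\maketitle

\section{Introduction}

A particle subject to friction, thermal noise and an external force has a phase space distribution which obeys the equation of Kramers \cite{kr}, also called the Kramers-Fokker-Planck (KFP) equation. In its usual $L^2$ form, the Cauchy problem reads
\begin{equation}
\p_t u+Pu=0,\qquad u(0)=f,
\end{equation}
where
\begin{equation}
P=-\Delta_v+\frac14|v|^2-\frac n2+v\cdot\nabla_x-\nabla V(x)\cdot\nabla_v
\end{equation}
acts on functions of the position $x\in\bR^n$ and the velocity $v\in\bR^n$. We consider real potentials $V$ of class $C^1$ such that
\begin{equation}\label{ass}
|V(x)|+\w{x}|\nabla V(x)|\le C\w{x}^{-\rho},\qquad \w{x}=(1+|x|^2)^{1/2},
\end{equation}
and we give $P$ its maximal domain in $L^2(\bR^{2n})$. The square root of the Maxwellian,
\[
\gm(x,v)=(2\pi)^{-\frac n4}e^{-\frac14|v|^2-\frac12V(x)},
\]
is a stationary solution.

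For confining potentials $\gm$ is square integrable, and the main question is the rate of return to equilibrium (\cite{hln,hrn,v}). If $\rho>0$, then $\gm\notin L^2$ and the particles diffuse to infinity. One then expects $e^{-tP}$ to behave locally like $(4\pi t)^{-n/2}\w{\cdot,\gm}\gm$. This was proved in weighted $L^2$ spaces by Wang \cite{w} for $n=3$ and $\rho>2$, by Novak and Wang \cite{nw} for $n=1$ and $\rho>4$, and by Pan, Wang and Zhu \cite{pwz} for $n\ge4$ and $\rho>n-1$. All three works expand the resolvent of $P$ near zero. For $n=1$ zero is a resonance, and the proof in \cite{nw}, the only one we know of, has to classify the resonant states and to show that two spectral constants vanish. It also relies on sub-elliptic and high energy resolvent estimates. Upper bounds in the absence of confinement, for solutions, their derivatives or the fundamental solution, can be found in \cite{bdmms,bds,ga,sun}. These bounds do not identify the leading term.

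We prove the following result.

\begin{theorem}\label{main}
Let $n=1$, $\rho>0$ and $s>\frac12$. Let $0<\ep<\frac14$ satisfy $2\ep\le\min\{\rho,s-\frac12\}$. Then
\begin{equation}\label{asympt}
e^{-tP}=\frac1{(4\pi t)^{\frac12}}\left(\w{\cdot,\gm}\gm+O(t^{-\ep})\right),\qquad t\to+\infty,
\end{equation}
in the norm of operators from $\vL^{2,s}$ to $\vL^{2,-s}$, where $\vL^{2,\pm s}=L^2(\bR^2;\w{x}^{\pm2s}dxdv)$.
\end{theorem}

The case $\rho>4$, $s>\frac52$ gives \cite[Theorem 1.1]{nw}, with any $\ep<\frac14$. The ranges of $\rho$ and $s$ above cannot be enlarged. Indeed, $\gm\notin\vL^{2,-s}$ for $s\le\frac12$. A constant potential $V=c\neq0$ satisfies \eqref{ass} with $\rho=0$ and has the same semigroup as $V=0$, although $\w{\cdot,\gm}\gm$ is multiplied by $e^{-c}$.

Let $G(t,y)=(4\pi t)^{-\frac12}e^{-y^2/4t}$ be the heat kernel and let $y(x)=\int_0^xe^{-V(z)}dz$. The main step is the unweighted estimate
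\begin{equation}\label{global}
\big\|e^{-tP}f-\w{f,\gm}\,G(t,y(x))\,\gm\big\|_{L^2}\le Ct^{-\frac14-\ep}\|f\|_{\vL^{2,s}},\qquad t\ge1.
\end{equation}
To obtain it, we subtract from the solution an explicit approximate solution with the same mass. The density of the difference has integral zero, so its primitive is in $L^2$, and this primitive is included in the energy. Pairing \eqref{global} with the same estimate for the adjoint semigroup, both at time $t/2$, gives \eqref{asympt}. No result of \cite{nw,w} is used. On the other hand, we do not recover the spectral information of \cite{nw}, such as the absence of eigenvalues near zero.

The ideas combined here are classical in other settings. The closest model is the work of Gallay and Raugel \cite{gr} on one-dimensional damped wave equations, where a Gaussian profile is subtracted and the primitive of the remainder enters the energy. This use of primitives comes from the stability theory of viscous shocks \cite{go,mn} and diffusion waves \cite{hl}. It was combined with time weights in \cite{ni} and applied to the Boltzmann equation in \cite{ly}. Mixed terms like the one in our energy are standard in hypocoercivity \cite{dms,v}. The approximate solution is a first order Chapman-Enskog expansion, adjusted so that it conserves mass exactly. Cutting the semigroup into two halves goes back to Nash \cite{na}.

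Section 2 contains the standard properties of $P$ and a change of variables. The energy estimate is proved in Section 3, and \eqref{global} in Section 4. Section 5 concludes the proof of Theorem \ref{main}.

\medskip
\noindent{\bf Notation.} From now on $n=1$, and $\rho$, $s$, $\ep$ are as in Theorem \ref{main}. The conclusion becomes stronger when $s$ decreases, so we assume
\[
s=\tfrac12+2\ep<1 .
\]
Constants $C$ depend only on $V$ and $\ep$. Set $d\gamma=(2\pi)^{-\frac12}e^{-v^2/2}dv$ and $\vH=L^2(\bR^2_{y,v};dy\,d\gamma)$, with norm $\|\cdot\|$, and put $\|h\|_a=\|\w{y}^ah\|$. Functions of $y$ alone are regarded as elements of $\vH$. For $h\in\vH$ we write
\[
h_0=\int h\,d\gamma,\qquad h_1=\int vh\,d\gamma,\qquad h^\perp=h-h_0 .
\]
The polynomials $1$, $v$, $v^2-1$ are orthogonal in $L^2(d\gamma)$, with norms $1$, $1$, $\sqrt2$. In particular $\|h\|^2=\|h_0\|^2+\|h^\perp\|^2$ and $\|h_1\|\le\|h^\perp\|$. Finally, $J$ is the unitary operator induced by $v\mapsto-v$.

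\section{Preliminaries}

We use two known facts, only to set up the semigroup.
\begin{itemize}
\item For $V=0$, the closure $P_0$ of the KFP operator defined on $C_0^\infty(\bR^2)$ is maximally accretive (\cite[Proposition 5.5]{hln}).
\item The sum of a maximally accretive operator and an accretive operator of relative bound less than one is maximally accretive (\cite[Chapter 3, Corollary 3.3]{pa}).
\end{itemize}

\begin{lemma}\label{lem-P}
$P$ is maximally accretive, $C_0^\infty(\bR^2)$ is a core for $P$, and $P^*=JPJ$.
\end{lemma}

\begin{proof}
On $C_0^\infty$, the operator $W=-V'(x)\p_v$ is antisymmetric and
\[
\|\p_vu\|_{L^2}^2\le\Re\w{P_0u,u}+\tfrac12\|u\|_{L^2}^2 .
\]
As $V'$ is bounded, $W$ extends to an accretive operator on $D(P_0)$ with relative bound zero. Thus $A=P_0+W$ is maximally accretive, with core $C_0^\infty$. Integration by parts gives $JAJ\subset A^*$, and equality holds because both operators are maximally accretive. Hence $A=(JAJ|_{C_0^\infty})^*$. This says that $A$ has the maximal domain, so $A=P$.
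\end{proof}

Therefore $e^{-tP}$ is a semigroup of contractions. It commutes with complex conjugation, so it is enough to consider real functions, as we do below.

Since $V$ is bounded, $x\mapsto y(x)=\int_0^xe^{-V(z)}dz$ is a diffeomorphism of $\bR$, and $\w{y(x)}$ is comparable to $\w{x}$. Define $\ka$ by $\ka(y(x))=e^{-V(x)}$. Then $\p_x=\ka\p_y$ and $\ka'(y(x))=-V'(x)$, so that \eqref{ass} gives
\begin{equation}\label{kappa}
C^{-1}\le\ka\le C,\qquad \ka'\in L^2(\bR),\qquad |\ka-\ka^{-1}|+|\ka'|\le C\w{y}^{-2\ep}.
\end{equation}
In particular, multiplication by $\ka^{\pm1}$ preserves $H^1(\bR)$. Because $\gm^2dxdv=dy\,d\gamma$, the map
\[
(Uh)(x,v)=\gm(x,v)\,h(y(x),v)
\]
is unitary from $\vH$ onto $L^2(\bR^2)$. It commutes with $J$, and the chain rule gives
\begin{equation}\label{L}
L:=U^{-1}PU=-\p_v^2+v\p_v+v\ka\p_y+\ka'\p_v,\qquad L^*=JLJ.
\end{equation}

\begin{lemma}\label{lem-L}
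(a) For $h\in D(L)$ one has $\w{Lh,h}\ge\|h^\perp\|^2$.

(b) If $\phi\in H^1(\bR_y)$, then $\phi$ and $v\phi$ belong to $D(L)\cap D(L^*)$, and
\begin{align}
L\phi&=v\ka\phi', & L(v\phi)&=v\phi+(\ka\phi)'+(v^2-1)\ka\phi',\label{Lphi}\\
L^*\phi&=-v\ka\phi', & L^*(v\phi)&=v\phi-(\ka\phi)'-(v^2-1)\ka\phi'.\label{Lstar}
\end{align}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem-P} we may assume $Uh\in C_0^\infty$. The symmetric part of $P$ is the harmonic oscillator $-\p_v^2+\frac14v^2-\frac12$, which has eigenvalues $0,1,2,\dots$ and ground state $e^{-v^2/4}$. The component of $Uh$ orthogonal to its kernel is $Uh^\perp$, and the inequality follows.

(b) Each of $U\phi$ and $U(v\phi)$ is the product of a function in $H^1(\bR_x)$ and a Schwartz function of $v$, so it lies in the maximal domain of $P$. Now \eqref{Lphi} is read off from \eqref{L}, and conjugation by $J$ gives \eqref{Lstar}.
\end{proof}

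\section{The energy estimate in dimension one}

Lemma \ref{lem-L} (a) provides no dissipation for the density $h_0$. For solutions of zero mass, we recover it from a primitive of the density.

\begin{prop}\label{prop-energy}
Let $r\in C^1([0,\infty[\,;\vH)$ take its values in $D(L)$ and solve
\[
\p_tr+Lr=F,
\]
where $F\in C([0,\infty[\,;\vH)$ and $F_0(t)=0$ for all $t$. Assume that $r_0(0)=p'$ for some $p\in H^1(\bR)$. Then for $t\ge0$,
\begin{multline}\label{energy}
(t+7)\|r(t)\|^2\le C\bigg(\|r(0)\|^2+\|p\|^2\\
+\int_0^t(\sigma+7)\|F(\sigma)\|^2d\sigma+\Big(\int_0^t\|F(\sigma)\|\,d\sigma\Big)^2\bigg).
\end{multline}
\end{prop}

\begin{proof}
For $\phi\in H^1(\bR)$, \eqref{Lstar} and $F_0=0$ give $\frac d{dt}\w{r_0,\phi}=\w{\ka r_1,\phi'}$. This is the continuity equation $\p_tr_0=-(\ka r_1)'$. It shows that the function
\[
q(t)=-\ka^{-1}p+\int_0^tr_1(\sigma)\,d\sigma,
\]
which is of class $C^1$ with values in $L^2(\bR)$, satisfies
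\begin{equation}\label{q}
\p_tq=r_1,\qquad (\ka q)'=-r_0 .
\end{equation}
In particular $q(t)\in H^1(\bR)$ and $-\ka q'=r_0+\ka'q$. By \eqref{Lstar},
\begin{equation}\label{Lq}
L^*(vq)=vq+r_0+(v^2-1)(r_0+\ka'q).
\end{equation}
The inequality $\|\phi\|_{L^\infty}^2\le\|\phi\|\|\phi'\|$, applied to $\phi=\ka q$, together with \eqref{kappa} and \eqref{q}, gives
\begin{equation}\label{agmon}
\|\ka'q\|^2\le\|\ka'/\ka\|^2\,\|\ka q\|_{L^\infty}^2\le C\|q\|\,\|r_0\| .
\end{equation}

Set $\tau=t+7$ and define the energy
\[
E=\frac\tau2\|r\|^2+\frac12\|q\|^2+\w{vq,r}.
\]
Since $|\w{vq,r}|\le\frac14\|q\|^2+\|r\|^2$, we have
\begin{equation}\label{equiv}
\tfrac14\left(\tau\|r\|^2+\|q\|^2\right)\le E\le\tau\|r\|^2+\|q\|^2 .
\end{equation}
By Lemma \ref{lem-L} (a) and $F_0=0$,
\[
\frac d{dt}\Big(\frac\tau2\|r\|^2\Big)\le\frac12\|r_0\|^2+\Big(\frac12-\tau\Big)\|r^\perp\|^2+\tau\|F\|\|r^\perp\| .
\]
By \eqref{q} and \eqref{Lq},
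\begin{align*}
\frac d{dt}\Big(\frac12\|q\|^2&+\w{vq,r}\Big)
=\w{q,r_1}+\|r_1\|^2-\w{L^*(vq),r}+\w{vq,F}\\
&=\|r_1\|^2-\|r_0\|^2-\w{(v^2-1)(r_0+\ka'q),r^\perp}+\w{vq,F}\\
&\le\|r^\perp\|^2-\|r_0\|^2+\sqrt2\,\big(\|r_0\|+\|\ka'q\|\big)\|r^\perp\|+\|q\|\|F\| .
\end{align*}
Add these two inequalities and use
\begin{align*}
\tau\|F\|\|r^\perp\|&\le\tau\|F\|^2+\tfrac\tau4\|r^\perp\|^2,\\
\sqrt2\,\|r_0\|\|r^\perp\|&\le\tfrac14\|r_0\|^2+2\|r^\perp\|^2,\\
\sqrt2\,\|\ka'q\|\|r^\perp\|&\le\tfrac2\tau\|\ka'q\|^2+\tfrac\tau4\|r^\perp\|^2 .
\end{align*}
The total coefficient of $\|r^\perp\|^2$ is $\frac{7-\tau}2\le0$. Hence
\[
\frac{dE}{dt}\le-\frac14\|r_0\|^2+\frac2\tau\|\ka'q\|^2+\tau\|F\|^2+\|q\|\|F\| .
\]
By \eqref{agmon}, $\frac2\tau\|\ka'q\|^2\le\frac14\|r_0\|^2+C\tau^{-2}\|q\|^2$. In view of \eqref{equiv}, we obtain
\[
\frac{dE}{dt}\le C\tau^{-2}E+\tau\|F\|^2+2E^{\frac12}\|F\| .
\]
As $\tau^{-2}$ is integrable on $[0,\infty[$, Gronwall's lemma shows that $E_*=\max_{[0,t]}E$ satisfies
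\[
E_*\le C\Big(E(0)+\int_0^t(\sigma+7)\|F(\sigma)\|^2d\sigma+E_*^{\frac12}\int_0^t\|F(\sigma)\|\,d\sigma\Big).
\]
Absorbing $E_*^{1/2}$ by Young's inequality and using \eqref{equiv}, we get \eqref{energy}.
\end{proof}

\section{Gaussian approximation of solutions}

Write $G(t)=G(t,\cdot)$. By scaling, for $k=0,1,2,\dots$ and $0\le a<\frac12$,
\begin{equation}\label{scaling}
\big\||y|^{-a}\p_y^kG(t)\big\|=c_{k,a}\,t^{-\frac14-\frac{k+a}2},\qquad c_{k,a}<\infty.
\end{equation}
Our approximate solution is
\[
w=G-v\,\ka^{-1}\p_yG .
\]
It is a smooth function of $t>0$ with values in $\vH$, and $w(t)\in D(L)$ by Lemma \ref{lem-L} (b).

\begin{lemma}\label{lem-w}
The error $R=\p_tw+Lw$ satisfies $R_0=0$, and for $t\ge1$,
\[
\|R(t)\|\le Ct^{-\frac34-\ep},\qquad \|w(t+7)-G(t)\|\le Ct^{-\frac34}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{Lphi} to $G$ and to $v\phi$ with $\phi=-\ka^{-1}\p_yG$. The term $(\ka\phi)'=-\p_y^2G$ cancels $\p_tG$, and there remains
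\[
R=v\left((\ka-\ka^{-1})\p_yG-\ka^{-1}\p_y^3G\right)+(v^2-1)\left(\ka'\ka^{-1}\p_yG-\p_y^2G\right).
\]
Thus $R_0=0$, and by \eqref{kappa} and \eqref{scaling},
\[
\|R\|\le C\left(\big\||y|^{-2\ep}\p_yG\big\|+\|\p_y^2G\|+\|\p_y^3G\|\right)\le Ct^{-\frac34-\ep}.
\]
The last assertion follows from $\|w-G\|\le Ct^{-\frac34}$ and $\|\p_tG\|\le Ct^{-\frac54}$.
\end{proof}

Define the mass of $h$ by $M(h)=\iint h\,dy\,d\gamma=\w{Uh,\gm}$. Since $s>\frac12$, the Cauchy-Schwarz inequality gives $|M(h)|\le C\|h\|_s$. The next statement is \eqref{global} in the new variables.

\begin{prop}\label{prop-global}
If $\|h\|_s<\infty$ and $t\ge1$, then
\[
\|e^{-tL}h-M(h)G(t)\|\le Ct^{-\frac14-\ep}\|h\|_s .
\]
\end{prop}

\begin{proof}
Denote $T(t)h=e^{-tL}h-M(h)G(t)$. Suppose first that $Uh\in C_0^\infty$, and set
\[
r(t)=e^{-tL}h-M(h)\,w(t+7).
\]
Then $\p_tr+Lr=F$ with $F(t)=-M(h)R(t+7)$, and $\|r(0)\|_1\le C\|h\|_1$. The density $r_0(0)=h_0-M(h)G(7)$ has integral zero, so it has a primitive $p$ which decays rapidly at both ends of the line. An integration by parts gives Hardy's inequality
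\[
\|p\|^2=-2\int ypp'\,dy\le2\|p\|\,\|yr_0(0)\|,
\]
whence $\|p\|\le C\|h\|_1$. By Lemma \ref{lem-w}, Proposition \ref{prop-energy} applies. Since $\ep<\frac14$, each of the two terms containing $F$ in \eqref{energy} is at most $CM(h)^2(t+7)^{\frac12-2\ep}$. Dividing by $t+7$ and replacing $w(t+7)$ by $G(t)$, again by Lemma \ref{lem-w}, we find
\begin{equation}\label{weight1}
\|T(t)h\|\le C\left(t^{-\frac12}\|h\|_1+t^{-\frac14-\ep}|M(h)|\right),\qquad t\ge1.
\end{equation}
By density, this holds whenever $\|h\|_1<\infty$.

Estimate \eqref{weight1} already suffices for the weights considered in \cite{nw}. To reach $s=\frac12+2\ep$, write $h=h^{\rm in}+h^{\rm out}$, where $h^{\rm in}$ is the restriction of $h$ to $\{|y|\le\sqrt t\}$. Then
\begin{align*}
\|h^{\rm in}\|_1&\le Ct^{\frac12-\frac s2}\|h\|_s, & |M(h^{\rm in})|&\le C\|h\|_s,\\
\|h^{\rm out}\|&\le t^{-\frac s2}\|h\|_s, & |M(h^{\rm out})|&\le Ct^{\frac14-\frac s2}\|h\|_s .
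\end{align*}
Apply \eqref{weight1} to $h^{\rm in}$. For $h^{\rm out}$, use that $e^{-tL}$ is a contraction and that $\|G(t)\|\le Ct^{-\frac14}$. This gives $\|T(t)h\|\le C(t^{-\frac s2}+t^{-\frac14-\ep})\|h\|_s$, and $\frac s2=\frac14+\ep$.
\end{proof}

\section{Large time asymptotics in weighted spaces}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f,g\in\vL^{2,s}$ be real, and set $h=U^{-1}f$, $k=U^{-1}g$. Their norms $\|\cdot\|_s$ are comparable to the norms of $f$ and $g$ in $\vL^{2,s}$. We have $e^{-tL^*}=Je^{-tL}J$, $M(Jk)=M(k)$ and $JG=G$, so Proposition \ref{prop-global} also holds for $L^*$. For $t\ge2$ it follows that, in $\vH$,
\begin{align*}
e^{-\frac t2L}h&=M(h)\,G(t/2)+O(t^{-\frac14-\ep})\|h\|_s,\\
e^{-\frac t2L^*}k&=M(k)\,G(t/2)+O(t^{-\frac14-\ep})\|k\|_s .
\end{align*}
The scalar product of the left-hand sides is $\w{e^{-tL}h,k}=\w{e^{-tP}f,g}$. Since $\|G(t/2)\|^2=(4\pi t)^{-\frac12}$, we conclude that
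\[
\left|\w{e^{-tP}f,g}-\frac{\w{f,\gm}\w{\gm,g}}{(4\pi t)^{\frac12}}\right|\le Ct^{-\frac12-\ep}\|f\|_{\vL^{2,s}}\|g\|_{\vL^{2,s}} .
\]
The same bound for complex $f$ and $g$ follows by separating real and imaginary parts. As $\vL^{2,-s}$ is the dual of $\vL^{2,s}$, this is \eqref{asympt}.
\end{proof}

\end{document}
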